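# The drift threshold for self-similar solutions of critical multi-species Keller–Segel systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$ and $I=\{1,\dots,n\}$. Let $A=(a_{ij})$ be symmetric with nonnegative entries, and let $\beta\in(0,\infty)^n$. Put
$$G(x)=-\tfrac1{2\pi}\ln|x|,\qquad Q(f,g)=\int_{\mathbb R^2} f\,(G*g).$$
Let $\Gamma^\beta$ be the set of $\rho=(\rho_i)$ with $\rho_i\ge0$, $\int\rho_i=\beta_i$, finite entropy and finite second moments. For $v\in(\mathbb R^2)^n$ define
$$\mathcal E(\rho)=\sum_i\int\rho_i\ln\rho_i-\frac12\sum_{i,j}a_{ij}Q(\rho_i,\rho_j),\qquad \mathcal F_v(\rho)=\mathcal E(\rho)+\frac12\sum_i\int|x-v_i|^2\rho_i .$$
A *solution* is a $\rho\in\Gamma^\beta$ such that, for some constants $\kappa_i>0$,
$$\rho_i=\kappa_i\exp\Big(\sum_ja_{ij}\,G*\rho_j-\tfrac12|x-v_i|^2\Big).\tag{S}$$
This is the modified Liouville system of Karmakar and Wolansky [KW], with Newtonian potentials $u_j=G*\rho_j$. Its solutions are the self-similar profiles of the Keller–Segel system with decaying drifts.

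Set $\Lambda_J(\beta)=\sum_{i\in J}\beta_i(8\pi-\sum_{j\in J}a_{ij}\beta_j)$. The mass $\beta$ is *subcritical* if $\Lambda_J>0$ for all nonempty $J\subseteq I$. It is *critical* if $\Lambda_I=0$ and $\Lambda_J>0$ for all nonempty $J\subsetneq I$.

### Previous results

For critical $\beta$, the logarithmic HLS inequality for systems [CSW, SW] says that $\mathcal E_*:=\inf_{\Gamma^\beta}\mathcal E$ is finite. Karmakar and Wolansky proved the following.

* For subcritical $\beta$, $\mathcal F_v$ has a minimizer for every $v$.
* For critical $\beta$ and $v_1=\dots=v_n$, there is no minimizer. If $A$ is also invertible and irreducible, there is no solution.
* For critical $\beta$ and $n=2$, there is a minimizer if $|v_1-v_2|$ exceeds an unspecified constant. They remark that this extends to $n>2$.

They leave open whether, in the critical case, a solution exists as soon as the $v_i$ are not all equal.

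The later work I know on this model (Karmakar–Wolansky, He–Tadmor) concerns the evolution problem. The fine blow-up analysis of Liouville systems by Lin and Zhang [LZ1, LZ2], and its sequels, concerns local problems and compact surfaces. To my knowledge, without access to a literature search, the results above remain the best known for (S).

### New results

From now on $\beta$ is critical. After a translation we may assume
$$v\in V:=\Big\{v:\sum_i\beta_iv_i=0\Big\},\qquad\text{and we write }\|v\|^2=\sum_i\beta_i|v_i|^2 .$$
Two functions on $V$ govern the problem. For the first, put
$$D(\rho)=\mathcal E(\rho)-\mathcal E_*,\qquad M(\rho)=\sum_i\int|x|^2\rho_i,\qquad L_v(\rho)=\sum_i\int (v_i\cdot x)\rho_i,$$
$$N(v)=\inf\big\{C\ge0:\ |L_v|\le C\sqrt{2MD}\ \text{ on }\Gamma^\beta\big\}\in[0,\infty].$$

For the second, put
$$m_i=\frac1{2\pi}\sum_ja_{ij}\beta_j,\qquad m=\min_i m_i,\qquad I_*=\{i:m_i=m\},\qquad s=\frac m2-1 .$$
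We shall see that $0<s\le1$. The system without the quadratic potential has a solution $U$ with masses $\beta$, unique up to translation and dilation, and $U_i\sim c_i|x|^{-m_i}$ at infinity (§§3–4). The weights $\omega_i=c_i/\sum_{j\in I_*}c_j$, $i\in I_*$, depend only on $A$ and $\beta$. Define
$$\Phi(t)=\sum_{k\ge0}\frac{(-s)_k}{k!^2}t^k=1-st-\frac{s(1-s)}4t^2-\cdots,\qquad \Theta(v)=\sum_{i\in I_*}\omega_i\,\Phi\Big(\frac{|v_i|^2}2\Big),$$
where $(a)_k=a(a+1)\cdots(a+k-1)$. On $[0,\infty)$, the Laguerre function $\Phi$ is strictly decreasing and satisfies $\Phi(t)\le 1-st$.

If $I_*$ is a singleton, its weight is $1$. If $m=4$, then $\Theta(v)=1-\|v\|^2/(2\sum_i\beta_i)$. One of these two explicit cases always occurs when $n=2$.

**Theorem 1.** *Let $n\ge2$, let $\beta$ be critical, and let $v\in V$.*

**(a)** *There is $\delta=\delta(A,\beta)>0$ such that (S) has no solution if $\|v\|<\delta$.*

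**(b)** *$N$ is a norm on $V$. The functional $\mathcal F_v$ has a minimizer if $N(v)>1$, and has none if $N(v)<1$.*

**(c)** *If $\Theta(v)<0$, then $N(v)>1$. In particular, a minimizer exists if $\sum_{i\in I_*}\omega_i|v_i|^2>4/(m-2)$.*

**(d)** *If $\Theta(v)>0$ and $N(v)\ge1$, then a minimizer exists and (S) has at least two solutions.*

**(e)** *For $v$ in a compact subset of $\{\Theta\ne0\}$, all solutions satisfy a uniform bound $\rho_i\le Ce^{-|x|^2/3}$.*

Part (a) answers the question of [KW] negatively, for every $n$ and every critical mass. By (b)–(d), off the hypersurface $\Theta=0$ a minimizer exists **if and only if** $N(v)\ge1$.

For $n=2$, rotation invariance gives $N(v)=|v_1-v_2|/d_*$ with a threshold distance $d_*\in(0,\infty)$. The next theorem computes $d_*$ for a family of systems. It shows that (c) is sharp, and that both attainment and non-attainment occur at the threshold.

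**Theorem 2.** *Let $n=2$, $\beta_1=\beta_2=b$, $a_{11}=a_{22}$, $a_{12}>0$ and $(a_{11}+a_{12})b=8\pi$.*

**(a)** *If $a_{12}\ge a_{11}$, a minimizer exists if and only if $|v_1-v_2|>2\sqrt2$.*

**(b)** *For fixed $b$, $d_*\to0$ as $a_{12}\to0$. Whenever $d_*<2\sqrt2$, a minimizer exists if and only if $|v_1-v_2|\ge d_*$, and there are at least two solutions for $d_*\le|v_1-v_2|<2\sqrt2$.*

I do not decide attainment in general when $N(v)=1$ and $\Theta(v)=0$ hold simultaneously. Masses with $\Lambda_J=0$ for a proper nonempty subset $J$ are not treated.

**Tools and credit.** I use the finiteness of $\mathcal E_*$, subcritical existence from [KW], standard degree theory, and the Gui–Moradifam inequality stated in §7. The function $\Theta$ is analogous to the leading coefficients found on compact surfaces in [DJLW, LZ2]. The results of §3 are known for invertible $A$ [CSW, LZ1, LZ2]. I prove them because $A$ may be singular here.

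## 2. Preliminaries

Call $i$ and $j$ *neighbours* if $a_{ij}>0$.

**Lemma 1.** *The neighbour graph is connected. We have $2<m\le4$, and $m=4$ only if all $m_i=4$. If $0\le\gamma_i\le\beta_i$ for all $i$ and $\Lambda_I(\gamma)=0$, then $\gamma=0$ or $\gamma=\beta$.*

*Proof.* A disconnection $I=J\sqcup J^c$ would give $\Lambda_I=\Lambda_J+\Lambda_{J^c}>0$. The claims about $m$ follow from
$$0<\Lambda_{I\setminus\{i\}}-\Lambda_I=4\pi\beta_i(m_i-2)-a_{ii}\beta_i^2,\qquad\sum_i\beta_i(m_i-4)=0.$$
Write $\gamma_i=t_i\beta_i$. Let the random set $J$ contain each $i$ independently with probability $t_i$. Then
$$\Lambda_I(\gamma)=\mathbb E\,\Lambda_J(\beta)+\sum_ia_{ii}\beta_i^2t_i(1-t_i).$$
If this vanishes, then $J\in\{\emptyset,I\}$ almost surely. Thus $t_i(1-t_j)=0$ for all $i\neq j$, which forces $t\equiv0$ or $t\equiv1$. ∎

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Call a family of functions *dominated* if its members satisfy a common bound $|f|\le C\langle x\rangle^{-2-\eta}$ with $\eta>0$.

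**Lemma 2.** *For $f$ in a dominated family, the functions*
$$G*f+\frac{\int f}{2\pi}\ln\langle x\rangle$$
*form a precompact set in $C_0(\mathbb R^2)$ and in $C^1_{\rm loc}$. They converge in both topologies when $f$ converges pointwise. If $\int f=0$, then $Q(f,f)=\int|\nabla G*f|^2$.*

*Proof.* Local $C^{1,\alpha}$ bounds are standard. For large $|x|$, consider $\int\ln\frac{|x-z|}{|x|}f(z)\,dz$. The region $|x-z|<|x|/2$ contributes $O(|x|^{-\eta})$. Elsewhere the kernel has modulus at most $\ln(1+2|z|/|x|)$. So the integral tends to $0$ as $|x|\to\infty$, uniformly in $f$. Arzelà–Ascoli and dominated convergence give the first two claims.

For the last claim, let $\psi=G*f\in C_0$. Test $-\Delta\psi=f$ with $(|\psi|-\delta)_+\operatorname{sgn}\psi$ and let $\delta\downarrow0$. ∎

In particular, $Q$ is bounded on dominated families, and $\mathcal E$ is continuous under dominated pointwise convergence.

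For $0<\theta\le1$, a superscript $\theta$ means that $A$ is replaced by $\theta A$. For $\theta<1$ the mass $\beta$ is subcritical, so $\mathcal F^\theta_v$ has a minimizer by [KW].

For $\rho\in\Gamma^\beta$, the entropy and moment bounds give $-C\ln(2+|x|)\le G*\rho_j\le C$. Hence solutions have Gaussian decay, and they are smooth by elliptic regularity.

Minimizers are solutions. Indeed, let $\sigma\in\Gamma^\beta$ be the right side of $(\mathrm S^\theta)$ formed from $\rho$ and normalized to have masses $\beta$. Convexity of the entropy gives
$$\mathcal F_v^\theta((1-t)\rho+t\sigma)-\mathcal F_v^\theta(\rho)\le-t\sum_i\int\rho_i\ln\frac{\rho_i}{\sigma_i}+O(t^2),$$
so minimality forces $\rho=\sigma$.

A solution of $(\mathrm S^\theta)$ satisfies $\nabla\rho_i=\rho_i\big(\theta\sum_ja_{ij}\nabla G*\rho_j-(x-v_i)\big)$. Multiply by $x-p$, integrate, sum over $i$ and symmetrize. This gives
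$$\sum_i\int(x-p)\cdot(x-v_i)\rho_i=2(1-\theta)\sum_i\beta_i\qquad\text{for all }p\in\mathbb R^2.\tag{1}$$
Consequently
$$\sum_i\int x\rho_i=0,\qquad M\le\|v\|\sqrt M+2(1-\theta)\sum_i\beta_i.\tag{2}$$
In particular, there is no solution for $\theta=1$ and $v=0$.

Finally, define
$$\mathcal G_v=\mathcal F_v-\mathcal E_*-\tfrac12\|v\|^2=D+\tfrac12M-L_v,\qquad e(v)=\inf_{\Gamma^\beta}\mathcal G_v.$$
Since $\Lambda_I=0$, the functional $\mathcal E$ is invariant under $\rho\mapsto t^{-2}\rho(\cdot/t)$ for real $t\neq0$. This map changes $\mathcal G_v$ into $D+\frac12t^2M-tL_v$. Therefore
$$e(v)\le0,\qquad\text{and}\qquad e(v)=0\iff N(v)\le1.\tag{3}$$

## 3. Bubbles

A *bubble* is a positive dominated $U=(U_i)$ with masses $\beta$ such that
$$U_i=c_i\exp\Big(\sum_ja_{ij}G*U_j\Big)$$
for some constants $c_i>0$. By Lemma 2, $U_i=(c_i+o(1))|y|^{-m_i}$ at infinity. For dominated $f\geq0$ with masses $\beta$, expanding around $U$ gives
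$$\mathcal E(f)-\mathcal E(U)=\sum_i\int f_i\ln\frac{f_i}{U_i}-\frac12\sum_{i,j}a_{ij}Q(f_i-U_i,f_j-U_j).\tag{4}$$

**Lemma 3.** *The components of a bubble are radial and strictly decreasing about a common point. Any two bubbles differ by a translation and a dilation.*

*Proof. Symmetry.* We use moving planes in integral form, in the manner of Chen, Li and Ou. Let $H_\lambda=\{y_1>\lambda\}$, and let $y^\lambda$ be the reflection of $y$ in $\partial H_\lambda$. On $H_\lambda$, the bounded functions $d_i^\lambda(y)=\ln U_i(y)-\ln U_i(y^\lambda)$ satisfy
$$d_i^\lambda(y)=\sum_j\frac{a_{ij}}{2\pi}\int_{H_\lambda}\ln\frac{|y-z^\lambda|}{|y-z|}\,\big(U_j(z)-U_j(z^\lambda)\big)\,dz .$$
The kernel is positive. By connectedness, if $d^\lambda\le0$, then either $d^\lambda\equiv0$ or all its components are strictly negative.

Fix $0<\alpha<\min(1,m-2)$. The kernel is at most $C(z_1-\lambda)^\alpha|y-z|^{-\alpha}$, and $U_j(z)-U_j(z^\lambda)\le U_j(z)\,d_j^\lambda(z)_+$. Let $\Omega_\lambda=\{z\in H_\lambda:\max_jd_j^\lambda(z)>0\}$. Since $|\cdot|^{-\alpha}\in L^2+L^\infty$,
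$$\|d^\lambda_+\|_\infty\le C\,\|d^\lambda_+\|_\infty\,\|\langle z\rangle^{\alpha-m}\|_{(L^1\cap L^2)(\Omega_\lambda)},\tag{5}$$
with $C$ uniform for $\lambda$ bounded below. Hence $d^\lambda\le0$ for large $\lambda$.

Let $\lambda_0=\inf\{\lambda:d^\mu\le0\text{ for all }\mu\ge\lambda\}$. It is finite because $U$ is positive and decays. If $d^{\lambda_0}<0$, then $1_{\Omega_\lambda}\to0$ a.e. as $\lambda\to\lambda_0$, and (5) contradicts the definition of $\lambda_0$. Hence $d^{\lambda_0}\equiv0$.

For $\lambda>\lambda_0$ we have $d^\lambda<0$, since two parallel symmetry axes would make $U$ periodic. So in every direction the $U_i$ have a common symmetry axis and decrease strictly away from it. Each such axis contains every maximum point of each $U_i$. This proves the first claim.

*Uniqueness.* This is a monotone transport argument, in the spirit of McCann's displacement convexity. Let $U,\tilde U$ be bubbles centred at $0$. Put $\mu_i(t)=2\pi e^{2t}U_i(e^t)$, and define $\tilde\mu_i$ likewise. Both satisfy
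$$\mu_i'(t)=\mu_i(t)\Big(2-\frac1{2\pi}\sum_ja_{ij}\int_{-\infty}^t\mu_j\Big),\qquad \mu_i\asymp\min(e^{2t},e^{(2-m_i)t}).$$
Let $T_i$ be the increasing map pushing $\mu_i\,dt$ to $\tilde\mu_i\,dt$, and let $\xi_i(t)=T_i(t)-t$. The two-sided bounds show that $\xi_i$, $T_i'$ and $1/T_i'$ are bounded.

Test the equation of $\mu_i$ with $\xi_i$, and that of $\tilde\mu_i$ with $\xi_i\circ T_i^{-1}$. Subtracting, summing and symmetrizing gives
$$\sum_i\int\frac{(\xi_i')^2}{T_i'}\mu_i+\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\big(1_{T_i(t)>T_j(t')}-1_{t>t'}\big)\big(\xi_i(t)-\xi_j(t')\big)\mu_i(t)\mu_j(t')\,dt\,dt'=0 .$$
All integrands are nonnegative. So each $\xi_i$ is constant, and neighbours have the same constant. Hence $\tilde U$ is a dilation of $U$. ∎

A dilation multiplies all $c_i$ with $i\in I_*$ by the same factor, so the weights $\omega_i$ do not depend on the bubble. If $m=4$, the bubbles are
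$$U_i=\beta_iB_{p,\varepsilon},\qquad B_{p,\varepsilon}(x)=\frac{\varepsilon^2}{\pi(\varepsilon^2+|x-p|^2)^2},$$
because $G*B_{p,\varepsilon}=-\frac1{4\pi}\ln(\varepsilon^2+|x-p|^2)$. In that case $\omega_i=\beta_i/\sum_j\beta_j$.

**Lemma 4.** *Let $U$ be a bubble centred at $0$. Let $\psi$ be bounded, with $\psi(-y)=-\psi(y)$ and $\psi_i=\sum_ja_{ij}G*(U_j\psi_j)$. If $\nabla\psi_{i_0}(0)=0$ for some $i_0$, then $\psi=0$.*

*Proof.* The circular means of $\psi$ vanish. A sine or cosine Fourier coefficient $h=(h_i(r))$ of order $l\ge1$ satisfies $h=\mathcal T_lh$, where
$$(\mathcal T_lh)_i(r)=\sum_j\frac{a_{ij}}{2l}\int_0^\infty\Big(\frac{\min(r,t)}{\max(r,t)}\Big)^lU_j(t)h_j(t)\,t\,dt .$$
These operators are symmetric for the pairing $(h,\tilde h)=\sum_i\int U_ih_i\tilde h_i\,r\,dr$. The functions
$$Z_i(r)=-(\ln U_i)'(r)=\frac1{2\pi r}\sum_ja_{ij}\int_{|y|<r}U_j$$
are positive and bounded, and $Z_i'(0)>0$. Differentiating the bubble equation gives $\mathcal T_1Z=Z$.

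Componentwise, $|h|\le l^{-1}\mathcal T_1|h|$. Pairing with $Z$ gives $h=0$ if $l\ge2$, and $|h|=\mathcal T_1|h|$ if $l=1$.

For $l=1$, first subtract a multiple of $Z$ so that $h_1(1)=0$. The identity $|h|=\mathcal T_1|h|$ forces $h_j\equiv0$ for all neighbours $j$ of $1$, and then for all $j$ by connectedness.

Thus $\psi_i(y)=Z_i(|y|)\,\xi\cdot y/|y|$ for a single $\xi\in\mathbb R^2$. Finally, $0=\nabla\psi_{i_0}(0)=Z_{i_0}'(0)\xi$, so $\xi=0$. ∎

## 4. Compactness or concentration

Put $E_q(x)=e^{q\cdot x-|x|^2/2}$.

**Lemma 5.** *Let $\rho^k$ solve $(\mathrm S^{\theta_k})$ with drift $v^k\in V$, where $\theta_k\le1$, $\theta_k\to1$ and $v^k\to v$. Along a subsequence, one of the following holds.*

**(i)** *$\rho_i^k\le Ce^{-|x|^2/3}$, and $\rho^k$ converges pointwise to a solution of (S) with drift $v$.*

**(ii)** *There are $\varepsilon_k\to0$, $p_k\to0$ and $i_0\in I$ with the following properties. The functions $f^k(y)=\varepsilon_k^2\rho^k(p_k+\varepsilon_ky)$ are dominated and converge pointwise to a bubble $U$ centred at $0$. Also $\nabla f^k_{i_0}(0)=0$, and $\int x\rho_i^k\to0$ for all $i$. If $\theta_k\equiv1$, then moreover*
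$$f_i^k(y)=g_i^k(y)\,E_{q_i^k}(\varepsilon_ky),\qquad q_i^k=v_i^k-p_k,\qquad g_i^k=c_i^k\,e^{\sum_ja_{ij}G*f_j^k},\tag{6}$$
*with constants $c_i^k$, and $g_i^k/U_i\to1$ uniformly on $\mathbb R^2$.*

*Proof.* By (2), $M(\rho^k)$ is bounded. We drop the index $k$.

Suppose $\rho$ is bounded in $L^\infty$. Then $G*\rho_j\le C$ everywhere, and $G*\rho_j\ge-C$ on the unit disc. The mass constraint bounds $\kappa_i$ above and below. This gives the Gaussian bound, and Lemma 2 gives (i).

Otherwise, along a subsequence, $\varepsilon^{-2}:=\max_i\|\rho_i\|_\infty=\rho_{i_0}(p)\to\infty$. Then $f_i\le1=f_{i_0}(0)$, so $|\nabla G*f_j|\le C$. Moreover,
$$\nabla\ln f_i=\theta\sum_ja_{ij}\nabla G*f_j+\varepsilon q_i-\varepsilon^2y.\tag{7}$$
Evaluating at $y=0$ gives $\varepsilon|q_{i_0}|\le C$. Hence $f_{i_0}\ge c>0$ on the unit disc. The bound on $M$ now shows that $p$ is bounded, and so are all the $q_i$.

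*No mass is lost.* By (7), along a subsequence $f_i\to U_i$ locally uniformly, and each $U_i$ is positive or identically zero. The masses $\gamma_i=\int U_i$ satisfy $\gamma_i\le\beta_i$ and $\gamma_{i_0}>0$. Since $\nabla G$ decays at infinity, $\nabla G*f_j\to\nabla G*U_j$ locally uniformly. Therefore
$$\nabla U_i=U_i\sum_ja_{ij}\nabla G*U_j .$$
Test this with the uniformly Lipschitz fields $y\chi(y/R)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. Sum, symmetrize, and let $R\to\infty$. Dominated convergence gives $\Lambda_I(\gamma)=0$. By Lemma 1, $\gamma=\beta$. So every $U_i$ is positive and $f\to U$ in $L^1$.

Together with the bound on $M$, this gives $\int|x-p|\rho_i\to0$. By (2), $p\to0$, and hence $\int x\rho_i\to0$.

*Uniform decay.* Given a small $\delta>0$, choose $R\geq 1$ such that $\int_{|z|>R}f_j\le\delta$ for all $j$ and $k$. For $|y|\ge2R$ we have
$$\frac{|z|}{|y-z|}\le\frac{2R}{|y|}\quad\text{if }|z|\le R,\qquad \frac{|z|}{|y-z|}\le(1+|y|)\Big(1+\frac1{|y-z|}\Big)\quad\text{for all }z.$$
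It follows that
$$2\pi\big(G*f_j(y)-G*f_j(0)\big)\le-(\beta_j-2\delta)\ln|y|+C_R.$$
Now $m>2$, $f_i(0)\le1$, and the $E_{q_i}$ are uniformly bounded. Taking $\delta$ small, we conclude that the family $f$ is dominated.

By Lemma 2, $G*(f_j-U_j)\to0$ uniformly. Evaluating the rescaled equation at $0$ shows that its normalizing constants converge to positive limits. So $U$ is a bubble, and $g_i/U_i\to1$ uniformly when $\theta\equiv1$. The bubble is centred at $0$ because $U_{i_0}$ is maximal there. ∎

The second statement below is [KW, Proposition 6.1]; it comes with no extra work here.

**Corollary 6.** *Bubbles exist and satisfy $\mathcal E(U)=\mathcal E_*$. If $e(v)<0$, then $\mathcal F_v$ has a minimizer.*

*Proof.* Let $\rho^k$ minimize $\mathcal F_v^{\theta_k}$, where $\theta_k\uparrow1$. Comparison with fixed test functions gives $\limsup\mathcal F_v^{\theta_k}(\rho^k)\le\inf\mathcal F_v$. In case (i) of Lemma 5, the limit is therefore a minimizer.

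In case (ii), $L_v(\rho^k)\to0$ and
$$\mathcal E^{\theta_k}(\rho^k)=\mathcal E^{\theta_k}(f^k)+2(1-\theta_k)\Big(\sum_i\beta_i\Big)\ln\frac1{\varepsilon_k}\ge\mathcal E(U)+o(1).$$
Also $\mathcal E(U)=\lim\mathcal E(f^k)\ge\mathcal E_*$. Hence $0\ge e(v)\ge\mathcal E(U)-\mathcal E_*\ge0$. So (ii) is impossible if $e(v)<0$.

For $v=0$, case (i) is impossible by (2). We thus obtain a bubble of energy $\mathcal E_*$. By Lemma 3, all bubbles have this energy. ∎

## 5. The role of $\Theta$

Since $m\le4$, a bubble has infinite second moment. Its tail therefore determines the leading term in both the energy and the identity (1).

Define a scale $\ell(\varepsilon)$ and an exponent $\tau$ as follows.

* If $m<4$, put $\ell(\varepsilon)=\varepsilon^{m-2}$ and fix $\tau$ with $\frac{m-2}2<\tau<\min(1,m-2)$.
* If $m=4$, put $\ell(\varepsilon)=\varepsilon^2\ln\frac1\varepsilon$ and $\tau=1$.

In both cases
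$$0<\tau\le1,\qquad m-\tau>2,\qquad\varepsilon^{2\tau}=o(\ell(\varepsilon)).\tag{8}$$
Superscripts $e$ and $o$ denote even and odd parts under $x\mapsto-x$. Put
$$P_q=E_q^e-1=e^{-|x|^2/2}\cosh(q\cdot x)-1.$$
For a bubble $U$ centred at $0$, let $\hat c_i=c_i$ if $i\in I_*$, and $\hat c_i=0$ otherwise.

**Lemma 7.** *There is $C_m>0$ with the following property. If $\varepsilon_k\to0$, $q_k\to q$, and $g_k/U_i\to1$ uniformly, then*
$$\frac1{\ell(\varepsilon_k)}\int g_k(y)P_{q_k}(\varepsilon_ky)\,dy\longrightarrow-C_m\hat c_i\,\Phi(|q|^2/2).$$
*If $P_{q_k}$ is replaced by $x\cdot\nabla P_{q_k}$, the limit is multiplied by $m-2$.*

*Proof.* Both $P_{q_k}$ and $x\cdot\nabla P_{q_k}$ are even and are bounded in modulus by $C\min(1,|x|^2)$.

*Case $m<4$.* Substitute $x=\varepsilon_ky$. The function $\varepsilon_k^{-m}g_k(x/\varepsilon_k)$ is bounded by $C|x|^{-m}$ and tends to $\hat c_i|x|^{-m}$. So the first limit is $\hat c_i\int|x|^{-m}P_q$.

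Put $u=|x|^2/2$ and $t=|q|^2/2$. The circular mean of $\cosh(q\cdot x)$ is $\sum_j(tu)^j/j!^2$. Hence
$$\int|x|^{-m}P_q=\pi2^{-s}\Big(\int_0^\infty\frac{e^{-u}-1}{u^{1+s}}\,du+\sum_{j\ge1}\frac{\Gamma(j-s)}{j!^2}t^j\Big)=\pi2^{-s}\Gamma(-s)\,\Phi(t),$$
and $\Gamma(-s)<0$. For the second limit, integration by parts gives $\int|x|^{-m}x\cdot\nabla P_q=(m-2)\int|x|^{-m}P_q$.

*Case $m=4$.* The region $|y|>1/\varepsilon_k$ contributes $O(\varepsilon_k^2)$. On its complement, replacing $P_{q_k}$ by its quadratic Taylor polynomial costs $O(\varepsilon_k^2)$, and replacing $g_k$ by $U_i$ costs $o(\ell)$. Since $U_i$ is radial and $U_i\sim c_i|y|^{-4}$, the limit is
$$\tfrac\pi2c_i\,\Delta P_q(0)=-\pi c_i\,(1-|q|^2/2).$$
The quadratic Taylor polynomial of $x\cdot\nabla P_q$ is twice that of $P_q$, which gives the second limit. ∎

**Proposition 8.** *If $\Theta(v)<0$, then $e(v)<0$.*

*Proof.* Let $U$ be a bubble centred at $0$. Define
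$$f_i(y)=\frac{U_i(y)E_{v_i}(\varepsilon y)}{z_i},\qquad z_i=1+\frac1{\beta_i}\int U_i(y)P_{v_i}(\varepsilon y)\,dy .$$
Since $U_i$ is even, $f_i$ has mass $\beta_i$. Thus $\rho=\varepsilon^{-2}f(\cdot/\varepsilon)$ lies in $\Gamma^\beta$.

From $|E_{v_i}(x)-1|\le C|x|^\tau$ we get $|f_i-U_i|\le C\varepsilon^\tau\langle y\rangle^{\tau-m}$. The quadratic term in (4) is therefore $O(\varepsilon^{2\tau})$. Using Corollary 6, (4), Lemma 7 and (8),
$$\begin{aligned}\mathcal G_v(\rho)&=\mathcal E(f)-\mathcal E(U)-\sum_i\int f_i(y)\ln E_{v_i}(\varepsilon y)\,dy\\&=-\sum_i\beta_i\ln z_i+O(\varepsilon^{2\tau})\\&=\ell(\varepsilon)\Big(C_m\Theta(v)\sum_i\hat c_i+o(1)\Big).\end{aligned}$$
This is negative for small $\varepsilon$. ∎

**Proposition 9.** *If case (ii) of Lemma 5 occurs with $\theta_k\equiv1$, then $\Theta(v)=0$.*

*Proof.* We use (6) and drop $k$. Put
$$\phi_i=(\ln g_i)^o=\sum_ja_{ij}G*f_j^o .$$
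Then $g_i^o=g_i^e\tanh\phi_i$. Also $\|\phi\|_\infty\to0$, because $g_i/U_i\to1$ uniformly and $U_i$ is even.

*Step 1: $\|\phi\|_\infty=O(\varepsilon^\tau)$.* We have
$$f_j^o=g_j^e\,E_{q_j}^e(\varepsilon y)\tanh\phi_j+g_j^e\,E_{q_j}^o(\varepsilon y),$$
and the last term is $O(\varepsilon^\tau\langle y\rangle^{\tau-m})$.

Suppose $\|\phi\|_\infty/\varepsilon^\tau\to\infty$ along a subsequence. Then the functions $f_j^o/\|\phi\|_\infty$ are dominated and have integral zero. By Lemma 2, a subsequence of $\phi/\|\phi\|_\infty$ converges uniformly and in $C^1_{\rm loc}$ to an odd $\psi$ with
$$\|\psi\|_\infty=1,\qquad\psi_i=\sum_ja_{ij}G*(U_j\psi_j).$$
The condition $\nabla f_{i_0}(0)=0$ gives $\nabla\phi_{i_0}(0)=-\varepsilon q_{i_0}=o(\|\phi\|_\infty)$. So $\nabla\psi_{i_0}(0)=0$, contradicting Lemma 4.

*Step 2.* Let $W_i=x\cdot\nabla E_{q_i}$. Identity (1), applied at the point $p_k$, reads
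$$\sum_i\int g_i(y)W_i(\varepsilon y)\,dy=0 .$$
Since $|W_i^o(x)|\le C|x|^\tau$, Step 1 gives
$$\Big|\int g_i\,W_i^o(\varepsilon y)\,dy\Big|=\Big|\int g_i^o\,W_i^o(\varepsilon y)\,dy\Big|\le C\varepsilon^{2\tau}\int\langle y\rangle^{\tau-m}dy=o(\ell(\varepsilon)).$$
On the other hand, $W_i^e=x\cdot\nabla P_{q_i}$ and $q_i\to v_i$. Divide by $\ell(\varepsilon)$ and apply Lemma 7. We obtain
$$(m-2)\,C_m\sum_i\hat c_i\,\Phi(|v_i|^2/2)=0,$$
that is, $\Theta(v)=0$. ∎

## 6. Proof of Theorem 1

**(e)** By Proposition 9, every sequence of such solutions has a subsequence in case (i) of Lemma 5. This gives the uniform bound.

**(a)** Suppose there are solutions with $v^k\to0$. Since $\Theta(0)=1$, case (i) of Lemma 5 holds along a subsequence. It yields a solution with $v=0$, contradicting (2).

**(b)** If $N(v)>1$, then $e(v)<0$ by (3), and Corollary 6 gives a minimizer. Combined with (a), this shows that $N(v)\le1$ whenever $\|v\|<\delta$.

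By its definition, $N$ is absolutely homogeneous and subadditive. It is therefore finite everywhere. For $v\ne0$ we have $L_v\not\equiv0$, so $N(v)>0$. Thus $N$ is a norm.

If $N(v)<1$, then $e(v)=0$, whereas
$$\mathcal G_v\ge(1-N(v))\big(D+\tfrac12M\big)>0\quad\text{on }\Gamma^\beta .$$
So there is no minimizer.

**(c)** Combine Proposition 8, (3) and the bound $\Phi(t)\le1-st$.

**(d)** *Existence of a minimizer.* Only the case $N(v)=1$ remains. Take minimizers $\rho^k$ for the drifts $t_kv$, where $t_k\downarrow1$. Since $\Theta(v)\ne0$, a subsequence converges as in Lemma 5(i) to some $\rho^*$. Then
$$\mathcal G_v(\rho^*)=\lim e(t_kv)\le0=e(v),$$
so $\rho^*$ is a minimizer.

*The total degree is zero.* Let $\rho^*$ be a minimizer for $v$. Define
$$X=\Big\{\phi\in C_b(\mathbb R^2)^n:\int\phi_i\rho_i^*=0\text{ for all }i\Big\},$$
and let $\Pi$ be the projection onto $X$ that subtracts a constant from each component. For $t\in[0,1]$ put
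$$R_t(\phi)_i=\frac{\beta_i\rho_i^*e^{\phi_i+(t-1)v_i\cdot x}}{\int\rho_i^*e^{\phi_i+(t-1)v_i\cdot x}},\qquad K_t(\phi)=\Pi\Big(\sum_ja_{ij}G*\big(R_t(\phi)_j-\rho_j^*\big)\Big)_{i\in I}.$$
By Lemma 2, $K:[0,1]\times X\to X$ is continuous and maps bounded sets to precompact sets. The map $R_t$ is injective, and it sends fixed points of $K_t$ to solutions with drift $tv$.

Since $\Theta(tv)\ge\Theta(v)>0$, part (e) and Lemma 2 bound all these fixed points in $X$. There are none for $t=0$. Hence $\Psi=\mathrm{id}-K_1$ has Leray–Schauder degree $0$ on large balls.

*A second solution.* Suppose $0$ is the only zero of $\Psi$. We show that its index is $\pm1$, which is a contradiction.

The smooth function $J=\mathcal F_v\circ R_1$ is minimal at $0$. Writing $\rho=R_1(\phi)$, we have
$$dJ(\phi)\eta=b_\phi(\Psi(\phi),\eta),\qquad b_\phi(\xi,\eta)=\sum_i\Big(\int\xi_i\eta_i\rho_i-\frac1{\beta_i}\int\xi_i\rho_i\int\eta_i\rho_i\Big).$$
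So $\Psi'(0)$ is symmetric for the inner product $b_0$. It is also Fredholm of index $0$. Hence $X=Y\oplus W$, where $Y$ is its kernel and $W$ its range. If $Y=0$, the index of the zero is $\pm1$.

Otherwise, the implicit function theorem gives a smooth map $w:Y\to W$ near $0$, with $w(0)=0$, $w'(0)=0$ and
$$\zeta(y):=\Psi(y+w(y))\in Y.$$
By the Lyapunov–Schmidt reduction formula for the degree [KZ], the index of $\Psi$ at $0$ equals, up to sign, the Brouwer index of $\zeta$ at $0$.

Let $j(y)=J(y+w(y))$. For small $y\ne0$ we have $\zeta(y)\neq0$. Since $Y$ is finite-dimensional, it follows that
$$dj(y)\zeta(y)=b_{y+w(y)}\big(\zeta(y),\,\zeta(y)+w'(y)\zeta(y)\big)>0 .$$
Thus $0$ is an isolated critical point of $j$, and the linear homotopy from $\zeta$ to $\nabla j$ has no other zeros near $0$. The gradient of a $C^1$ function on a finite-dimensional space has index $1$ at an isolated critical point that is a local minimum [Am]. So $\Psi$ has index $\pm1$ at $0$, the desired contradiction. ∎

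## 7. Proof of Theorem 2

Here $\beta$ is critical and $m=4$. Write $v_1=-v_2=w$, so that $|v_1-v_2|=2|w|$ and $\Theta(v)=1-|w|^2/2$.

We use the following theorem of Gui and Moradifam [GM]. *Let $d\omega$ be the normalized area measure on $S^2$. If $u\in H^1(S^2)$ and $\int e^u\xi\,d\omega(\xi)=0\in\mathbb R^3$, then*
$$\ln\int e^ud\omega\le\int u\,d\omega+\frac18\int|\nabla u|^2d\omega.\tag{9}$$
I recall the idea of dualizing (9), to obtain stability for the logarithmic HLS inequality, from work of E. Carlen. We need the following relative entropy form.

**Lemma 10.** *For every dominated probability density $h$ there is $B=B_{p,\varepsilon}$ such that*
$$\int h\ln\frac hB\ge8\pi\, Q(h-B,h-B).$$

*Proof.* Let $k=e^{16\pi G*h}$, so that $k\asymp\langle x\rangle^{-8}$. The function
$$(p,\varepsilon)\mapsto\int k(x)\big(\varepsilon+|x-p|^2/\varepsilon\big)^2dx$$
is finite. It tends to infinity as $(p,\varepsilon)$ leaves compact subsets of $\mathbb R^2\times(0,\infty)$. At a minimum point, writing $r=|x-p|$,
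$$\int k\,(\varepsilon^2+r^2)(x-p)\,dx=0,\qquad\int k\,(\varepsilon^2+r^2)(r^2-\varepsilon^2)\,dx=0.\tag{10}$$

Let $B=B_{p,\varepsilon}$, $u=16\pi G*(h-B)$ and $Q_0=Q(h-B,h-B)$. By Lemma 2, $u$ is bounded and $\int|\nabla u|^2dx=(16\pi)^2Q_0$. The stereographic map
$$\xi=\frac{\big(2\varepsilon(x-p),\ r^2-\varepsilon^2\big)}{\varepsilon^2+r^2}$$
carries $B\,dx$ to $d\omega$, and carries $u$ to a function in $H^1(S^2)$. Since $e^uB$ is a constant multiple of $k\,(\varepsilon^2+r^2)^2$, equations (10) are exactly the constraint required for (9).

By Jensen's inequality and (9),
$$\int h\ln\frac hB\ge\int uh-\ln\int e^uB\ge\int u\,(h-B)-\frac1{32\pi}\int|\nabla u|^2dx=16\pi Q_0-8\pi Q_0 .\qquad∎$$

**Lemma 11.** *Let $|w|^2=2$. For every $p$ and $\varepsilon$ there is $c\in\mathbb R$ such that*
$$\int B_{p,\varepsilon}(x)\,e^{-|x|^2}\cosh^2(w\cdot x+c)\,dx<1 .$$

*Proof.* Put $t=p\cdot w/2$, so that $|p|^2\ge2t^2$. Replacing $(w,c)$ by $(-w,-c)$ if necessary, assume $t\ge0$. Choose $c=-\min(t,1)$.

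The density $B_{p,\varepsilon}$ is an average of Gaussians:
$$B_{p,\varepsilon}(x)=\int_0^\infty\frac\sigma\pi e^{-\sigma|x-p|^2}\,\varepsilon^2e^{-\varepsilon^2\sigma}\,d\sigma .$$
With $\lambda=\sigma/(1+\sigma)\in(0,1)$, direct integration gives
$$\int\frac\sigma\pi e^{-\sigma|x-p|^2-|x|^2}\cosh^2(w\cdot x+c)\,dx=\frac\lambda2e^{-\lambda|p|^2}\Big(1+e^{2-2\lambda}\cosh(4\lambda t+2c)\Big).$$
It therefore suffices to prove
$$\lambda\big(1+e^{2-2\lambda}S\big)<2,\qquad\text{where } S=e^{-2\lambda t^2}\cosh\big(4\lambda t-2\min(t,1)\big).\tag{11}$$
For $t\ge1$, both exponentials making up $S$ are nonincreasing in $t$. So we may assume $0\le t\le1$.

*Case $\lambda\ge\frac14$.* Here $(2\lambda-1)^2\le\lambda$, and the bound $\cosh z\le e^{z^2/2}$ gives $S\le1$. With $\eta=1-\lambda$,
$$\frac{1+e^{2\eta}}2=1+\sum_{j\ge1}\frac{2^{j-1}}{j!}\eta^j<\sum_{j\ge0}\eta^j=\frac1\lambda .$$
This proves (11).

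*Case $\lambda<\frac14$.* The quantity $a=2t-4\lambda t-2\lambda t^2$ is increasing in $t\in[0,1]$, so $0\le a\le2-6\lambda$. Hence
$$S=\tfrac12\big(e^a+e^{-a-4\lambda t^2}\big)\le\cosh(2-6\lambda).$$
The left side of (11) is then at most
$$\lambda+\frac\lambda2e^{4-8\lambda}+\frac\lambda2e^{4\lambda}\le\frac14+\frac{e^3}{16}+\frac e8<1.85 .\qquad∎$$

**Proof of Theorem 2(a).** If $|w|^2>2$, then $\Theta(v)<0$, and a minimizer exists by Theorem 1(c).

Now let $|w|^2=2$, and let $\rho=(bf_1,bf_2)\in\Gamma^\beta$ be positive and dominated. Put $h=(f_1+f_2)/2$ and $d=(f_1-f_2)/2$. Take $B$ from Lemma 10, and then $c$ from Lemma 11. Identity (4) with $U=(bB,bB)$ gives
$$\frac{D(\rho)}{2b}=\frac12\sum_i\int f_i\ln\frac{f_i}h+\int h\ln\frac hB-4\pi Q(h-B,h-B)+\frac b2(a_{12}-a_{11})Q(d,d).$$
The last term is nonnegative, because $\int d=0$ and $a_{12}\ge a_{11}$. Using Lemma 10 and $\int d=0$ again,
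$$\frac{\mathcal G_v(\rho)}{2b}\ge\frac12\int h\ln\frac hB+\frac12\int|x|^2h+\int\Big(\frac12\sum_if_i\ln\frac{f_i}h-(w\cdot x+c)\,d\Big).$$
By Jensen's inequality on two points, the last integrand is at least $-h\ln\cosh(w\cdot x+c)$. A second application of Jensen's inequality, followed by Lemma 11, gives
$$\frac{\mathcal G_v(\rho)}{b}\ge\int h\ln\frac{h}{Be^{-|x|^2}\cosh^2(w\cdot x+c)}\ge-\ln\int Be^{-|x|^2}\cosh^2(w\cdot x+c)>0 .$$

Since $\mathcal G_v(\rho)$ is affine in $w$, it is positive on the whole disc $|w|^2\le2$. A minimizer would be a solution, hence positive and dominated, and it would satisfy $\mathcal G_v=e(v)\le0$. So there is no minimizer when $|v_1-v_2|\le2\sqrt2$. ∎

**Proof of Theorem 2(b).** With $b$ fixed, the value $\mathcal E(bh,bh)$ does not depend on $a_{12}$. In particular, neither does $\mathcal E_*=\mathcal E(bB_{0,1},bB_{0,1})$.

Fix $w\ne0$. By truncating, normalizing and then shrinking $B_{0,1}$, we obtain a bounded, compactly supported probability density $h$ with
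$$D(bh,bh)+b\int|x|^2h<\tfrac12b|w|^2 .$$
For $\rho=(bh(\cdot-w),\,bh(\cdot+w))$ we have
$$\mathcal G_v(\rho)=D(bh,bh)+O(a_{12})+b\int|x|^2h-b|w|^2,$$
which is negative for small $a_{12}$. By (3), $d_*<2|w|$ for such $a_{12}$. Since $w$ was arbitrary, $d_*\to0$.

The remaining claims follow from Theorem 1(b) and (d), because $\Theta(v)>0$ exactly when $|v_1-v_2|<2\sqrt2$. ∎
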